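\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\bL}{{\mathbb L}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\inj}{\hookrightarrow}
\newcommand{\ov}{\overline}
\newcommand{\xT}{\stackrel{T}{\times}}

\begin{document}
\title{The forgetful map in cobordism for torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krishna's theorem that the algebraic cobordism of a
variety $X$ with an action of a split torus $T$, in characteristic zero, is
recovered from its equivariant cobordism as
$\Omega^T_*(X) \otimes_{\Omega^*(BT)} \bL$. The proof works with integer
coefficients, allows $X$ to be singular, and needs only the basic properties
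of ordinary cobordism. It does not use the equivariant localization sequence
on which the original argument rests.
\end{abstract}
\maketitle

\section{Introduction}
Fix a field $k$ of characteristic zero and a split torus $T$ of rank $n$ over
$k$. The algebraic cobordism of Levine and Morel \cite{LM} has an equivariant
version, due to Deshpande \cite{DD}, Krishna \cite{K1} and
Heller--Malag\'on-L\'opez \cite{HML}. Like the equivariant Chow groups of
Totaro \cite{Totaro} and Edidin--Graham \cite{EG}, it is built from
finite-dimensional approximations to the Borel construction. For cobordism no
single approximation suffices, and one has to take an inverse limit.

Let $\bL$ be the Lazard ring and put $S = \Omega^*(BT)$. The main theorem of
Krishna's paper \cite[Theorem~3.4]{K2} says that for a variety $X$ with
$T$-action, forgetting the action gives an isomorphism
\[
\Omega^T_*(X) \otimes_S \bL \xrightarrow{\cong} \Omega_*(X).
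\]
This is the cobordism analogue of a result of Brion on Chow groups
\cite[Corollary~2.3]{Brion}. We prove it below as Theorem~\ref{thm:main}.

The proof in \cite{K2} removes the coordinate hyperplanes from
$X \times \A^n$; see also \cite{GZ} for this method. It combines a Morita
isomorphism, a lemma on irreducible components, an equivariant
self-intersection formula and a Koszul complex with the localization sequence
\begin{equation}\label{eqn:eqloc}
\Omega^T_*(Z) \to \Omega^T_*(Y) \to \Omega^T_*(Y \setminus Z) \to 0.
\end{equation}
The difficulty lies in this sequence. Indeed, for $n = 1$, its exactness for
$X \times \{0\} \subset X \times \A^1$ is a restatement of the theorem.
Exactness does not follow formally from the non-equivariant case, because
inverse limits are not right exact. Khan and Ravi \cite[Introduction]{KR}
point out that the published version of \cite{K1} proves only the surjectivity
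in~\eqref{eqn:eqloc} and that the argument in \cite{HML} has a gap, and they
list exactness in the middle as an open question. They establish it with
rational coefficients, and integrally for a motivic theory that surjects onto
$\Omega^T_*$. That approach requires motivic homotopy theory on stacks and
Levine's comparison of $\Omega_*$ with $MGL$.

We use none of these tools. Let $t_1, \dots, t_n \in S$ be the Chern classes of
a basis of characters, and let $X = X_1 \subset X_2 \subset \cdots$ be the
standard approximations to the Borel construction. Our observation is that for
$m \ge j$, restriction from $X_m$ to $X_j$ is exactly reduction modulo
$(t_1^j, \dots, t_n^j)$. An equivariant class that vanishes on $X_1$ can
therefore be expanded as a series $\sum_{j \ge 1} \sum_a t_a^j y_{a,j}$.
Factoring out the $t_a$ proves the theorem.

The individual steps are classical. Lemma~\ref{lem:Gysin} is the Gysin
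sequence, familiar for Chow groups ({\sl cf.} \cite[Example~2.6.3]{Fulton}).
Haution \cite[Section~5]{Haution} also applies it to finite approximations
before taking a limit, in his computation for classifying spaces of
diagonalizable groups. Proposition~\ref{prop:levels} uses Bogomolov's double
fibration, as in \cite{Totaro} and \cite{EG}. The final summation is the
standard argument which shows that the completion of a module at a finitely
generated ideal is complete ({\sl cf.} \cite[Tags~05GG, 09B8]{Stacks}).

\section{Recollection of ordinary and equivariant cobordism}
This section lists the facts about ordinary cobordism that we need, and recalls
the objects which appear in the theorem.

\medskip
\noindent
{\bf Notations.} As in \cite{K2}, schemes are quasi-projective over $k$ and
actions are linear, that is, they admit an equivariant ample line bundle.
Schemes may be singular, reducible or non-reduced. Cobordism groups have
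integer coefficients and are graded by dimension.

\subsection{Ordinary cobordism}
Levine and Morel show that $\Omega_*$ is an oriented Borel--Moore homology
theory with $\Omega_*(k) = \bL$ and that it satisfies localization
(\cite[Theorems~7.1.3 and 3.2.7]{LM}; see \cite[Section~2.1]{HML} for a
summary). We use this in the following form.
\begin{enumerate}
\item[(A)] There are functorial $\bL$-linear pull-backs for l.c.i. morphisms,
in particular for smooth morphisms and regular embeddings. Between smooth
schemes they are ring homomorphisms.
\item[(B)] If $f : E \to Y$ is a vector bundle with zero section $s$, then
$f^*$ is an isomorphism, with inverse $s^*$. If $E$ is a line bundle, its first
Chern class operator is $c_1(E) = s^*s_*$. These operators commute with
pull-backs.
\item[(C)] For a closed subscheme $Z \subset Y$, the sequence
$\Omega_*(Z) \to \Omega_*(Y) \to \Omega_*(Y \setminus Z) \to 0$ is exact.
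\end{enumerate}

\subsection{Equivariant cobordism}
Let $L_1, \dots, L_n$ be the one-dimensional representations given by a basis
of the characters of $T$. For a $T$-scheme $X$ and $j \ge 1$, put
\[
U_j = \prod_{a=1}^n \left(L_a^{\oplus j} \setminus \{0\}\right), \qquad
X_j = X \xT U_j, \qquad M_j = \Omega_{*+n(j-1)}(X_j).
\]
The scheme $X_j$ is a Zariski locally trivial bundle over
$U_j/T = (\P^{j-1})^n$ with fiber $X$. Since $U_1 = T$, we have $X_1 = X$. For
$m \ge j$, adding zero coordinates gives an inclusion $U_j \subset U_m$ and a
regular embedding $\iota : X_j \inj X_m$. The maps $\iota^* : M_m \to M_j$
preserve degrees, and the equivariant cobordism of $X$ is
\begin{equation}\label{eqn:def}
\Omega^T_*(X) = \varprojlim_j M_j,
\end{equation}
where the limit is taken in each degree separately.

This is a module over the ring $S = \Omega^T_*(k)$. The representation $L_a$
induces a line bundle on each mixed quotient, which we also call $L_a$. The
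element $t_a = c_1^T(L_a) \in S$ has degree $-1$, and it acts
on~\eqref{eqn:def} through the operators $c_1(L_a)$ on the $M_j$.

\begin{remk}\label{remk:niveau}
The definition in \cite{K1, K2} is $\varprojlim M_j/N_j$, where $N_j$ consists
of the classes pushed forward from closed subschemes of dimension at most
$\dim X_j - j$, and the transition maps are induced by $\iota^*$. It agrees
with~\eqref{eqn:def} by \cite[Theorem~6.1]{K1} or \cite[Remark~14]{HML}. For
completeness, here is the reason. The cobordism of any scheme is generated over
$\bL$ by the classes of resolutions of its integral closed subschemes
\cite[Theorem~4.4.7]{LM}. So $N_m$ is the $\bL$-submodule of $M_m$ generated by
the elements of degree at most $\dim X - m$. As $M_j$ vanishes in degrees below
$-n(j-1)$, the map $M_m \to M_j$ factors through $M_m/N_m$ once
$m > \dim X + n(j-1)$. Hence the two towers have the same limit.
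\end{remk}

\subsection{Forgetting the action}
The forgetful map $r^T_X$ sends $(x_m) \in \Omega^T_*(X)$ to the class on $X$
that has the same pull-back to $X \times U_m$ as $x_m$, for every $m$. Restrict
this equality to $X \times \{e\}$, where $e$ is the identity of
$T = U_1 \subset U_m$. Since $X \times \{e\} \to X_m$ is the embedding
$\iota : X_1 \inj X_m$, we find that $r^T_X$ is the projection
\begin{equation}\label{eqn:forget}
r^T_X : \varprojlim_j M_j \to M_1 = \Omega_*(X).
\end{equation}

\section{The forgetful map}
We first compute the kernels of the transition maps in~\eqref{eqn:def}, and
then pass to the limit.

\begin{lem}\label{lem:Gysin}
Let $L$ be a line bundle on a scheme $Y$, and let $E^{\circ}$ be the complement
of the zero section in $L^{\oplus j}$. Then the pull-back
$\Omega_*(Y) \to \Omega_{*+j}(E^{\circ})$ is surjective, with kernel
$c_1(L)^j\, \Omega_*(Y)$.
\end{lem}
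\begin{proof}
Let $f_l : L^{\oplus l} \to Y$ be the projection. The inclusion
$s_l : L^{\oplus l} \inj L^{\oplus (l+1)}$ is the zero section of the line
bundle $f_l^*L$, so (B) gives
$(s_l)_* \circ f_l^* = f_{l+1}^* \circ c_1(L)$. Composing these for
$0 \le l < j$, we see that push-forward along the zero section of
$L^{\oplus j}$ is $f_j^* \circ c_1(L)^j$. Since $f_j^*$ is an isomorphism, the
lemma follows from (C).
\end{proof}

\begin{prop}\label{prop:levels}
For $m \ge j \ge 1$, the map $\iota^* : M_m \to M_j$ is surjective, with kernel
$\sum_{a=1}^n t_a^j M_m$. In particular (take $m = j$), each $t_a^j$ kills
$M_j$.
\end{prop}
\begin{proof}
Consider the two projections
\[
X_m \xleftarrow{\ p\ } W = X \xT (U_m \times U_j) \xrightarrow{\ q\ } X_j.
\]
The scheme $W$ is built from $X_m$ in $n$ steps, one for each factor of $U_j$.
At step $a$ we pass to the complement of the zero section in the bundle
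$L_a^{\oplus j}$. Pull-backs commute with Chern classes, so $n$ applications of
Lemma~\ref{lem:Gysin} show that $p^*$ is surjective with kernel
$\sum_a t_a^j M_m$. Exchanging $m$ and $j$ shows that $q^*$ is surjective too.

The smooth morphism $q$ has the section $\delta[x,u] = [x,u,u]$, which is
therefore a regular embedding. Since $\delta^* q^* = {\rm id}$ and $q^*$ is
surjective, $\delta^*$ is bijective. Finally $p \circ \delta = \iota$, so
$\iota^* = \delta^* p^*$ is surjective and has the same kernel as $p^*$.
\end{proof}

\begin{thm}\label{thm:main}
For every scheme $X$ with an action of the split torus $T$, the map $r^T_X$ is
surjective with kernel $\sum_{a=1}^n t_a\, \Omega^T_*(X)$. It thus induces an
isomorphism
\[
\ov{r}^T_X : \Omega^T_*(X) \otimes_S \bL \xrightarrow{\cong} \Omega_*(X),
\]
which is an isomorphism of $\bL$-algebras when $X$ is smooth.
\end{thm}
\begin{proof}
Write $M = \Omega^T_*(X)$ and $K_j = {\rm Ker}(M \to M_j)$. The transition maps
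are surjective by Proposition~\ref{prop:levels}. Hence so are all the
projections $M \to M_j$, including $r^T_X$ by~\eqref{eqn:forget}. Applying the
proposition with $m = j+1$ and lifting from $M_{j+1}$ to $M$, we get an
equality of graded groups
\begin{equation}\label{eqn:step}
K_j = \sum_a t_a^j M + K_{j+1}.
\end{equation}
In particular, $\sum_a t_a M \subset K_1$.

Conversely, let $z = z_1 \in K_1$ have degree $i$. Using~\eqref{eqn:step},
choose successively $y_{a,j} \in M$ of degree $i+j$ and $z_{j+1} \in K_{j+1}$
of degree $i$ such that
\[
z_j = \sum_a t_a^j\, y_{a,j} + z_{j+1} \qquad (j \ge 1).
\]
Put
\[
y_a = \sum_{j \ge 1} t_a^{j-1} y_{a,j}.
\]
All terms of this series have degree $i+1$, and those with $j > m$ vanish in
$M_m$ because $t_a^m M_m = 0$. So the series defines an element of $M$. For
every $m$, the element $z - \sum_a t_a y_a$ has the same image in $M_m$ as
$z_{m+1}$, namely zero. Hence $z = \sum_a t_a y_a$, and
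${\rm Ker}(r^T_X) = K_1 = \sum_a t_a M$.

For $X = {\rm Spec}(k)$, this says that $\bL = S/(t_1, \dots, t_n)$. For any
$X$, we therefore have $M \otimes_S \bL = M/K_1$, and $\ov{r}^T_X$ is an
isomorphism. If $X$ is smooth, so are the $X_j$. Then~\eqref{eqn:def} is a
limit of graded $\bL$-algebras by (A), and the projection~\eqref{eqn:forget} is
a homomorphism of $\bL$-algebras.
\end{proof}

\begin{remk}
Starting the recursion at $K_j$ instead of $K_1$, and factoring out $t_a^j$
instead of $t_a$, gives for every $j \ge 1$ an isomorphism
\[
\Omega^T_*(X)/(t_1^j, \dots, t_n^j)\,\Omega^T_*(X) \xrightarrow{\cong}
\Omega_{*+n(j-1)}(X_j).
\]
Moreover, this section uses only (A), (B) and (C). Its results thus hold for
every oriented Borel--Moore homology theory that satisfies (C), with the
equivariant groups defined by~\eqref{eqn:def}.
\end{remk}

\end{document}
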